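\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Var}{{\bf Var}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Plur}{\mathrm{Plur}}
\newcommand{\Race}{\mathrm{Race}}
\newcommand{\eps}{\epsilon}
\newcommand{\cen}{\mathbf{c}}
\newcommand{\Haus}{\mathcal H}
\newcommand{\vf}{\mathbf{v}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{Dead heats in elections with low influences:\\ waists and prime powers}
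\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study elections with $k$ candidates and independent voters, decided by a rule that treats the candidates symmetrically and gives each voter little influence. After a random $\rho$ fraction of the ballots has been counted, how unlikely can it be that all the candidates still have nearly equal chances?

The answer depends on the arithmetic of $k$. If $k$ is a prime power we prove an explicit lower bound, valid for every $\rho$. Plurality attains it, constant included, as the tolerance in ``nearly equal'' tends to zero. If $k$ is not a prime power, there are rules that beat plurality by an unbounded factor as $\rho\to1$. More generally, every rule leaves $r$ candidates in the race with probability $\Omega((1-\rho)^{(r-1)/2})$, as plurality does, if and only if $k$ is divisible by a prime power that is at least $r$.

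The main tool is a sharp Gaussian isoperimetric inequality in higher codimension, for zero sets of maps that commute with an elementary abelian group. The invariance principle of Mossel, O'Donnell and Oleszkiewicz carries it over to elections.
\end{abstract}

\section{Introduction}

\subsection{Forecasting an election}

Suppose that $n$ voters cast independent random ballots and that a rule $f$ selects one of $k$ candidates. Each ballot is counted with probability $\rho$. The \emph{forecast} is the vector of winning probabilities of the candidates, conditioned on the counted ballots.

For two candidates, Mossel, O'Donnell and Oleszkiewicz~\cite{MOO} showed that majority is extremal for forecasts in two ways. Their Majority Is Stablest theorem says that among balanced rules with small influences it asymptotically maximizes the variance of the forecast. Their It Ain't Over Till It's Over theorem bounds the chance that the forecast is very close to certainty, with the exponent of majority. Both proofs use an invariance principle to move the problem to a space where a sharp inequality is available.

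For $k\ge3$ one expects plurality to take over this role. The direct analogue of Majority Is Stablest was conjectured in~\cite{KKMO,IM}. Heilman~\cite{Heilman} has proved it for three candidates and correlations in $[-1/2,2/5]$. Lu~\cite{Lu} has shown that at each fixed positive correlation it is false for large $k$, and that for large $k$ it is restored by requiring symmetry among the candidates.

Here we look at the center of the forecast's distribution, where the race is still wide open. Under plurality, $r$ candidates remain in the race late in the count only if their tallies nearly coincide. This has probability of order $(1-\rho)^{(r-1)/2}$. A rule that is merely balanced can do much better. If it cuts one linear statistic into $k$ equally likely intervals, then late in the count at most two candidates are left. Such a rule puts the candidates in a fixed order, however. The standard axiom of \emph{neutrality} forbids this: renaming the candidates on the ballots must rename the winner.

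\begin{question}\label{q:one}
Among neutral rules with small influences, does plurality minimize the probability of a dead heat among all $k$ candidates?
\end{question}

\begin{question}\label{q:two}
Must every such rule leave $r$ candidates in the race with probability $\Omega((1-\rho)^{(r-1)/2})$?
\end{question}

We answer both questions for all $k$ and $r$. When $k$ is a prime power, plurality minimizes the probability of a narrow dead heat at every stage of the count. For all other $k$ it is not even optimal up to a constant factor late in the count. So the answer to Question~\ref{q:one} is yes for $5$, $7$, $8$ or $9$ candidates, and no for $6$ or $10$. The answer to Question~\ref{q:two} is yes exactly when $r$ is at most the largest prime power dividing $k$.

These results concern ties, and they fall short of settling the corresponding problems about noise stability. In particular we do not resolve the remaining cases of the Plurality Is Stablest conjecture. Our constant for dead heats is sharp in the limit of small tolerance, and for $r<k$ we obtain only orders of magnitude.

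\subsection{Outline of the paper}

Section~\ref{sec:results} states the geometric inequality and its two applications. The inequality is proved in Section~\ref{sec:waist}, and the lower bounds for elections in Section~\ref{sec:elections}. Section~\ref{sec:counter} constructs the rules that beat plurality. Two standard computations are left to the appendices.

\subsection{Related work}

Our geometric inequality belongs to the family of \emph{waist inequalities}. These say that some fiber of a map from a sphere or a Gaussian space to $\R^d$ is at least as large as a linear section through the origin. They are due to Almgren~\cite{Almgren} and Gromov~\cite{Gromov}; see the survey~\cite{Guth}. For odd maps the zero fiber is a large one. This follows from the Borsuk--Ulam theorem and Crofton's formula; see also~\cite{KV}. That argument uses the fact that every linear subspace is invariant under $x\mapsto-x$, which fails for other groups. In its place we use Almgren's idea of producing a stationary varifold and applying the monotonicity formula. We combine it with symmetric criticality~\cite{Palais} and Fleming's flat chains modulo $p$~\cite{Fleming}. Applying an isoperimetric inequality to a graph, as we do in Section~\ref{sec:gauss-heat}, is familiar from the functional form of Gaussian isoperimetry~\cite{Bobkov}. The codimension one problem for partitions was solved by Milman and Neeman~\cite{MN}, for all $k$ and with no symmetry assumption.

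The topological input is classical. The special role of prime powers, and the transfer argument of Section~\ref{sec:counter}, come from \"Ozaydin's work on the topological Tverberg problem~\cite{Ozaydin}; see also~\cite{Volovikov}. The same dichotomy occurs for convex equipartitions~\cite{BZ} and for envy-free division~\cite{AKar}. The random simplices of Section~\ref{sec:gauss-race} are a higher-dimensional form of the random arcs of~\cite{KKO}.

In social choice, Xia~\cite{Xia} determined the order of the probability of multiway ties under many standard rules. Our concern is the optimum over all neutral rules with small influences.

\section{Our results}\label{sec:results}

\subsection{The waist inequality}

For a Euclidean space $W$ we write $\gamma_W$ for its standard Gaussian measure and $\varphi_W$ for the density. Hausdorff measure of dimension $m$ is $\Haus^m$, and $\omega_m$ is the volume of the unit ball in $\R^m$. A map is \emph{equivariant} if it commutes with the given group actions.

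\begin{theorem}\label{thm:waist}
Let $p$ be a prime, and let $\Gamma=(\Z/p)^a$ act orthogonally on Euclidean spaces $W$ and $H$ of dimensions $N$ and $d\ge1$. Assume that $\Gamma$ fixes no nonzero vector of $H$. If $F:W\to H$ is smooth and equivariant and has $0$ as a regular value, then
\[
\int_{F^{-1}(0)}\varphi_W\,d\Haus^{N-d}\;\ge\;(2\pi)^{-d/2}.
\]
\end{theorem}

Equality holds when $F$ is linear and onto. The bound does not depend on $N$, which is what makes it useful for elections.

\subsection{Neutral rules and forecasts}

Let $\Delta\subset\R^k$ be the simplex of probability vectors and $\cen=(1/k,\dots,1/k)$ its center. We write $y_{(r)}$ for the $r$th largest coordinate of $y$, and $|y|$ for its Euclidean norm.

A \emph{ballot space} is a finite probability space $\Omega$, all of whose points have positive mass, with a measure-preserving action of the symmetric group $S_k$. The main examples are $[k]$ and the set of all rankings of $[k]$, with the uniform measure.

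\begin{definition}
A \emph{rule} is a function $f:\Omega^n\to\Delta$. It is \emph{deterministic} if its values are vertices of $\Delta$. It is \emph{neutral} if $f(g\omega_1,\dots,g\omega_n)=g f(\omega_1,\dots,\omega_n)$ for all $g\in S_k$. The \emph{influence} of voter $j$ is $\Inf_j(f)=\sum_{i=1}^k\E[\Var_{\omega_j}[f_i]]$.
\end{definition}

\begin{definition}
Let $0<\rho<1$, and let $J\subseteq[n]$ contain each voter independently with probability $\rho$. The \emph{forecast} is the random vector
\[
V_\rho f=\E\bigl[f\mid J,(\omega_j)_{j\in J}\bigr]\in\Delta .
\]
A candidate is \emph{in the race} if its forecast exceeds $1/(2k)$. We write $\Race_{r,\rho}(f)$ for the probability that at least $r$ candidates are in the race.
\end{definition}

The operator $V_\rho$ is that of~\cite{MOO}, applied to each coordinate. Plurality on $\Omega=[k]$, with ties split equally, is denoted $\Plur_n$. It is neutral, and its influences tend to zero.

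\subsection{Dead heats}

Let $\mu_k$ be the expected maximum of $k$ independent standard Gaussians. Put $d=k-1$ and
\begin{equation}\label{eq:L}
L_{k,\rho}=\frac{\sqrt{2\pi}\,\mu_k}{d\,\omega_d^{1/d}}\,\sqrt{\frac{\rho}{1-\rho}}\,.
\end{equation}

\begin{theorem}\label{thm:heat}
Let $k$ be a prime power and $\Omega$ a ballot space. For all $0<\rho<1$ and $\delta,\eps>0$ there is $\tau>0$ with the following property. Every neutral rule $f:\Omega^n\to\Delta$ whose influences are at most $\tau$ satisfies
\begin{equation}\label{eq:heat}
\P\bigl[\,|V_\rho f-\cen|<\delta\,\bigr]\;\ge\;\Bigl(\frac{\delta}{\delta+L_{k,\rho}}\Bigr)^{k-1}-\eps .
\end{equation}
\end{theorem}

The constant $L_{k,\rho}$ cannot be improved at any $\rho$, as the next statement shows.

\begin{proposition}\label{prop:plur}
Let $k\ge2$ and $0<\rho_0\le\rho<1$. For small $\delta$, the upper and lower limits of $\P[\,|V_\rho\Plur_n-\cen|<\delta\,]$ as $n\to\infty$ are both
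\[
(1+O(\delta))\Bigl(\frac{\delta}{\delta+L_{k,\rho}}\Bigr)^{k-1}.
\]
The implied constant depends only on $k$ and $\rho_0$.
\end{proposition}

\subsection{How many candidates stay in the race}

Let $q(k)$ be the largest prime power dividing $k$.

\begin{theorem}\label{thm:race}
Let $2\le r\le k$. There are constants $c,C>0$, depending only on $k$, for which the following hold.
\begin{enumerate}
\item[(a)] Suppose $r\le q(k)$. For every ballot space and every $0<\rho<1$ there is $\tau>0$ such that every neutral rule $f$ with influences at most $\tau$ satisfies
\[
\Race_{r,\rho}(f)\ge c\,(1-\rho)^{(r-1)/2}.
\]
This order is optimal, since $\limsup_n\Race_{r,\rho}(\Plur_n)\le C(1-\rho)^{(r-1)/2}$.
\item[(b)] Suppose $r>q(k)$. There is a sequence of deterministic neutral rules $f_n$ on the ballot space $[k]$, with largest influence tending to zero, such that for every $0<\rho<1$,
\[
\limsup_n\,\Race_{r,\rho}(f_n)\le C\,(1-\rho)^{r/2}.
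\]
\end{enumerate}
\end{theorem}

With six candidates, for example, three-way races must occur at the rate of plurality, but four-way races need not.

\begin{corollary}
Theorem~\ref{thm:heat} is false for every $k\ge2$ that is not a prime power. It remains false if the first term on the right of~\eqref{eq:heat} is multiplied by any positive constant.
\end{corollary}

\begin{proof}
Fix $\delta\le1/(2k)$. On the event in~\eqref{eq:heat} all $k$ candidates are in the race. For the rules of Theorem~\ref{thm:race}(b) with $r=k$, this event has limiting probability $O((1-\rho)^{k/2})$. The first term on the right of~\eqref{eq:heat} has order $(1-\rho)^{(k-1)/2}$ as $\rho\to1$.
\end{proof}

\section{The waist inequality}\label{sec:waist}

We prove Theorem~\ref{thm:waist} on spheres and then integrate over the radius. The plan is to take a sequence of zero sets whose areas approach the infimum. Their limit is stationary, so its area is at least that of an equator times its density at any point. A topological argument prevents the sequence from dissolving, and this provides a point of density at least one.

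\subsection{Topological input}

For a finite group $\Gamma$, let $\Gamma^{*s}$ be the join of $s$ copies of the set $\Gamma$. Its points are formal sums $t_1g_1\oplus\dots\oplus t_sg_s$, where $t$ is a probability vector and $g_j\in\Gamma$ is disregarded if $t_j=0$. This is an $(s-2)$-connected simplicial complex of dimension $s-1$ with $|\Gamma|^s$ top simplices. The group acts freely on it by left multiplication.

If $\Phi$ maps an oriented $d$-simplex $\sigma$ continuously to an oriented $d$-dimensional vector space and has no zero on $\partial\sigma$, we write $\deg(\Phi,\sigma)$ for its Brouwer degree at $0$. The next lemma is the usual Borsuk--Ulam theorem for elementary abelian groups~\cite{tomDieck,Ozaydin,Volovikov}, stated with its degree.

\begin{lemma}\label{lem:euler}
Let $\Gamma$ and $H$ be as in Theorem~\ref{thm:waist}, and let $E=\Gamma^{*(d+1)}$. Let $\Phi:E\to H$ be continuous and equivariant, with no zero on the $(d-1)$-skeleton. Then $\deg(\Phi,\sigma)\not\equiv0\pmod p$ for some $d$-simplex $\sigma$.
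\end{lemma}

\begin{proof}
The map $\Phi$ is a section of the vector bundle $E\times_\Gamma H$ over $E/\Gamma$, which is orientable if $p$ is odd. Its degrees modulo $p$ form a cellular cocycle representing the mod $p$ Euler class of this bundle. That class is pulled back from the Euler class $e(H)$ on the classifying space $B\Gamma$. The pullback is injective in degree $d$, because $E$ is $(d-1)$-connected.

The mod $p$ cohomology of $B\Gamma$ contains a polynomial algebra on $a$ generators, of degree $1$ if $p=2$ and of degree $2$ otherwise. The Euler class of a nontrivial irreducible real representation is a nonzero linear form in these generators. Since $H$ has no trivial summand, $e(H)$ is a product of such forms. Hence it is nonzero, and so is the cocycle.
\end{proof}

\subsection{Facts from geometric measure theory}

Let $S$ be the unit sphere of $W$, and let $|S^m|$ be the area of the unit $m$-sphere. An \emph{$m$-varifold} in $S$ is a finite Borel measure $\vf$ on the compact space of pairs $(x,P)$, where $x\in S$ and $P$ is an $m$-dimensional subspace of the tangent space at $x$. Its marginal on $S$ is denoted $\|\vf\|$. A compact $m$-dimensional submanifold defines a varifold through its area measure and tangent planes. A varifold is \emph{stationary} if $\int\dive_P X\,d\vf=0$ for every smooth tangent vector field $X$ on $S$. We need the following form of the monotonicity formula (see~\cite{Simon}); a proof is in Appendix~\ref{app:density}.

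\begin{lemma}\label{lem:density}
Let $\vf$ be a stationary $m$-varifold in $S$ of total mass $A$, where $m\ge2$. Let $B_r$ be the open geodesic ball of radius $r$ about a given point of $S$. Then, as $r\to0$ through radii with $\|\vf\|(\partial B_r)=0$,
\[
\|\vf\|(B_r)\le\Bigl(\frac{A}{|S^m|}+o(1)\Bigr)\,\omega_m r^m .
\]
\end{lemma}

We also use flat chains modulo $p$. The flat norm modulo $p$ of an integral chain $T$ is the infimum of $\mathrm{mass}(R)+\mathrm{mass}(R')$ over decompositions $T=R+\partial R'+pR''$. For chains supported in a fixed ball of $W$, the following facts are due to Fleming~\cite{Fleming}; see also~\cite[4.2.26]{Federer}.

\begin{enumerate}
\item[\textbf{F1}] Let $Z_j$ be compact oriented $m$-dimensional submanifolds without boundary, with bounded areas. Then a subsequence converges in flat norm modulo $p$ to a rectifiable chain $T$ modulo $p$. The mass measure $\|T\|$ has an integer density, at least $1$, with respect to $\Haus^m$ on an $m$-rectifiable set. Along the subsequence, $\|T\|(O)\le\liminf_j\Haus^m(Z_j\cap O)$ for every open set $O$.
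\item[\textbf{F2}] Taking the product with a fixed polyhedral chain, and pushing forward by a Lipschitz map, are continuous operations for the flat norm modulo $p$.
\end{enumerate}

An integral chain of the top dimension $N$ in $W$ is an integer-valued function. Its flat norm modulo $p$ is at least the Lebesgue measure of the set where this function is not divisible by $p$.

\subsection{Zero sets do not dissolve}

In the next two statements, assume $m:=N-d-1\ge2$. Call $F:S\to H$ \emph{admissible} if it is smooth and equivariant and has $0$ as a regular value. Its zero set $Z(F)$ is a compact $\Gamma$-invariant $m$-manifold without boundary. Fix orientations of $W$ and $H$. The derivative of $F$ trivializes the normal bundle of $Z(F)$ and thereby orients $Z(F)$.

\begin{lemma}\label{lem:dissolve}
If $F_1,F_2,\dots$ are admissible, then $Z(F_j)$ does not tend to $0$ in flat norm modulo $p$.
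\end{lemma}

\begin{proof}
For admissible $F$, let $\hat F(x)=|x|F(x/|x|)$, with $\hat F(0)=0$. Choose $w_0,\dots,w_d$ independently and uniformly in the open unit ball of $W$, and let $\sigma$ be the oriented simplex that they span. Write $\sigma=\sigma_0+w_0$. Given $\sigma_0$, the law of $w_0$ is absolutely continuous. The zero set of $\hat F$ has dimension at most $N-d$, so it almost surely misses $\partial\sigma$. Define
\[
\beta(F)=\P\bigl[\deg(\hat F,\sigma)\not\equiv0\pmod p\bigr].
\]

First we claim that $\beta(F)\ge|\Gamma|^{-(d+1)}$. Apply Lemma~\ref{lem:euler} to
\[
t_0g_0\oplus\dots\oplus t_dg_d\;\longmapsto\;\hat F\Bigl(\sum_it_i\,g_iw_i\Bigr).
\]
Almost surely, one of the simplices spanned by $g_0w_0,\dots,g_dw_d$ has degree not divisible by $p$. There are $|\Gamma|^{d+1}$ of them, and each has the law of $\sigma$. The claim follows from the union bound.

Now suppose that $Z(F_j)\to0$. Fix $\sigma_0$, and push the chain $[0,1]\times Z(F_j)\times\sigma_0$ forward by the map $(t,x,s)\mapsto tx-s$. The result has dimension $1+m+d=N$, so it is an integer-valued function $D_j$ on $W$. By Sard's theorem, for almost every $y$ the simplex $\sigma_0+y$ meets the cone $\{tx: 0\le t\le1,\ x\in Z(F_j)\}$ transversally, away from the origin and from the boundaries. Then $D_j(y)$ is the signed number of intersection points. If $\sigma_0+y$ lies in the open unit ball, these points are exactly the zeros of $\hat F_j$ on $\sigma_0+y$. By our choice of orientation,
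\[
D_j(y)=\pm\deg(\hat F_j,\sigma_0+y).
\]
By \textbf{F2}, $D_j\to0$ in flat norm modulo $p$. So the Lebesgue measure of $\{y:D_j(y)\not\equiv0\}$ tends to zero, and so does the conditional probability, given $\sigma_0$, that $w_0$ lies in this set. Averaging over $\sigma_0$ gives $\beta(F_j)\to0$ by dominated convergence. This contradicts the claim.
\end{proof}

\subsection{Proof of the inequality}

\begin{proposition}\label{prop:sphere}
Every admissible $F$ satisfies $\Haus^m(Z(F))\ge|S^m|$.
\end{proposition}

\begin{proof}
Let $A$ be the infimum of these areas, and choose admissible $F_j$ whose zero sets $Z_j$ have areas tending to $A$. Passing to a subsequence, we may assume that the varifolds of $Z_j$ converge weakly to a varifold $\vf$ of mass $A$. We may also assume that $Z_j\to T$ as in \textbf{F1}. The varifold $\vf$ is $\Gamma$-invariant.

We show that $\vf$ is stationary. Let $X$ be an equivariant tangent field, with flow $\phi_t$. The maps $F_j\circ\phi_t^{-1}$ are admissible, so $\Haus^m(\phi_t(Z_j))\ge A$. Write $J\phi_t(x,P)$ for the Jacobian of $\phi_t$ on the plane $P$, which is a continuous function of $(x,P)$. Letting $j\to\infty$ gives
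\[
\int J\phi_t\,d\vf\ge A\qquad\text{for all }t,
\]
with equality at $t=0$. Differentiating at $0$ yields $\int\dive_PX\,d\vf=0$. For an arbitrary field $X$, this integral is unchanged when $X$ is replaced by its average over $\Gamma$, because $\vf$ is invariant. The average is equivariant, so the integral again vanishes.

By Lemma~\ref{lem:dissolve}, $T\ne0$. A rectifiable set has density one at almost all of its points. Hence there is a point about which $\|T\|(B_r)\ge(1-o(1))\,\omega_mr^m$. When $\|\vf\|(\partial B_r)=0$, \textbf{F1} gives
\[
\|T\|(B_r)\le\lim_j\Haus^m(Z_j\cap B_r)=\|\vf\|(B_r).
\]
Comparison with Lemma~\ref{lem:density} shows that $A\ge|S^m|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:waist}]
We may add coordinates to $W$ on which $\Gamma$ acts trivially and $F$ does not depend, since this leaves the integral unchanged. So assume $m=N-d-1\ge2$.

By Sard's theorem, $Z=F^{-1}(0)$ is transverse to the sphere $rS$ for almost every $r>0$. For such $r$, the map $x\mapsto F(rx)$ is admissible. The function $|x|$ is $1$-Lipschitz on $Z$, so the coarea formula and Proposition~\ref{prop:sphere} give
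\begin{align*}
\int_Z\varphi_W\,d\Haus^{m+1}
&\ge(2\pi)^{-N/2}\int_0^\infty e^{-r^2/2}\,\Haus^m(Z\cap rS)\,dr\\
&\ge(2\pi)^{-N/2}\int_0^\infty e^{-r^2/2}\,|S^m|\,r^m\,dr=(2\pi)^{-d/2}.\qedhere
\end{align*}
\end{proof}

\section{Proofs of the lower bounds for elections}\label{sec:elections}

From now on $H=\{y\in\R^k:\sum_iy_i=0\}$ and $d=k-1$. We first prove both bounds in Gaussian space and then transfer them.

\subsection{Forecasts in Gaussian space}

A \emph{Gaussian rule} is a measurable equivariant map $h:W\to\Delta$, where $W$ is any finite-dimensional orthogonal representation of $S_k$. Its forecast at time $\rho$ is
\[
u(x)=\E\,h\bigl(\sqrt\rho\,x+\sqrt{1-\rho}\,G\bigr),
\]
where $G$ is a standard Gaussian vector in $W$. The map $u:W\to\Delta$ is smooth and equivariant. Put $b=\sqrt{\rho/(1-\rho)}$.

\begin{lemma}\label{lem:trace}
At every point, the singular values of $Du:W\to H$ sum to at most $b\mu_k$.
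\end{lemma}

\begin{proof}
Differentiating the Gaussian kernel gives $Du(x)=b\,\E[(Y-\cen)G^{\mathsf T}]$, where $Y=h(\sqrt\rho\,x+\sqrt{1-\rho}\,G)$. The sum of the singular values equals $\tr(Du\,R^{\mathsf T})$ for some linear contraction $R:W\to H$. Since $Y\in\Delta$,
\[
\tr(Du\,R^{\mathsf T})=b\,\E\langle Y,RG\rangle\le b\,\E\max_i(RG)_i .
\]
Adding a suitable independent centered Gaussian vector to $RG$ produces a standard Gaussian vector in $H$. By Jensen's inequality this does not decrease the expected maximum. A standard Gaussian vector in $H$ is a standard one in $\R^k$ with its coordinate average subtracted, so its expected maximum is $\mu_k$.
\end{proof}

\subsection{Dead heats}\label{sec:gauss-heat}

\begin{theorem}\label{thm:gauss-heat}
Let $k$ be a prime power. For all $0<\rho<1$ and $\delta>0$, the forecast of every Gaussian rule satisfies
\[
\gamma_W\{|u-\cen|<\delta\}\ge\Bigl(\frac\delta{\delta+L_{k,\rho}}\Bigr)^d .
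\]
\end{theorem}

\begin{proof}
Identify $[k]$ with $\Gamma=(\Z/p)^a$, acting on itself by translation. This subgroup of $S_k$ is transitive, so it fixes no nonzero vector of $H$.

Let $\Xi$ be the increasing radial map that transports $\gamma_H$ to the uniform measure on the open ball of radius $\delta$ in $H$. Explicitly,
\[
\Xi(z)=s\,\vartheta(|z|)\,z,\qquad s=\frac{\omega_d^{1/d}\,\delta}{\sqrt{2\pi}},
\]
where $\vartheta(t)^d$ is the average of $e^{-|y|^2/2}$ over the ball of radius $t$ in $H$. Indeed, $|\Xi(z)|^d=\delta^d\,\gamma_H\{y:|y|\le|z|\}$. The function $\vartheta$ is smooth as a function of $t^2$, positive and decreasing, with $\vartheta(0)=1$. Thus $\Xi$ is an equivariant diffeomorphism onto the ball. The singular values of $B=D\Xi(z)$ are $s\vartheta$ in the tangential directions and $s(t\vartheta)'\le s\vartheta$ in the radial one. Therefore
\begin{equation}\label{eq:Xi}
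BB^{\mathsf T}\preceq s^2I,\qquad \frac{\varphi_H(z)}{\det B}=\frac1{\omega_d\delta^d}.
\end{equation}

We apply Theorem~\ref{thm:waist} on $W\oplus H$ to the equivariant submersion
\[
F(x,z)=u(x)-\cen-\Xi(z).
\]
Its zero set is the graph of $z(x)=\Xi^{-1}(u(x)-\cen)$ over the open set $O=\{|u-\cen|<\delta\}$. With $M=Du(x)$ we have $Dz=B^{-1}M$, so the area element of the graph is
\[
\sqrt{\det(I+B^{-1}MM^{\mathsf T}B^{-\mathsf T})}=\frac{\sqrt{\det(BB^{\mathsf T}+MM^{\mathsf T})}}{\det B}.
\]
Let $\sigma_1,\dots,\sigma_d$ be the square roots of the eigenvalues of $MM^{\mathsf T}$. By~\eqref{eq:Xi}, the arithmetic--geometric mean inequality and Lemma~\ref{lem:trace},
\[
\sqrt{\det(BB^{\mathsf T}+MM^{\mathsf T})}\le\prod_{i=1}^d\sqrt{s^2+\sigma_i^2}\le\prod_{i=1}^d(s+\sigma_i)\le\Bigl(s+\frac{b\mu_k}d\Bigr)^d .
\]
The Gaussian density on $W\oplus H$ is $\varphi_W(x)\varphi_H(z)$. So Theorem~\ref{thm:waist} and~\eqref{eq:Xi} give
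\[
(2\pi)^{-d/2}\le\frac{\gamma_W(O)}{\omega_d\delta^d}\Bigl(s+\frac{b\mu_k}d\Bigr)^d .
\]
That is, $\gamma_W(O)\ge s^d/(s+b\mu_k/d)^d$. By~\eqref{eq:L} this is the stated bound.
\end{proof}

\subsection{Races among $r$ candidates}\label{sec:gauss-race}

Let $q=q(k)=p^a$ and $\Gamma=(\Z/p)^a$. Identify $[k]$ with $\Gamma\times[k/q]$, and let $\Gamma$ act by translating the first factor.

\begin{lemma}\label{lem:top}
If $2\le r\le q$, every continuous equivariant map $\Phi:\Gamma^{*r}\to\R^k$ has a point where its $r$ largest coordinates are equal.
\end{lemma}

\begin{proof}
Suppose not. Then the vector with coordinates $(\Phi_i-\Phi_{(r)})_+$ is everywhere nonzero, and it has at most $r-1$ nonzero coordinates. Sum it over the factor $[k/q]$ and normalize. This gives an equivariant map from $\Gamma^{*r}$ to the probability vectors on $\Gamma$ with support of size at most $r-1$.

Extend this map to $\Gamma^{*q}$, linearly along the join, by sending each vertex $g$ of the $q-r$ new factors to the point mass at $g$. Every value now has support of size at most $q-1$, so no value is the uniform vector. Subtracting the uniform vector gives an equivariant map, with no zero, into the $(q-1)$-dimensional space of functions on $\Gamma$ that sum to zero. This contradicts Lemma~\ref{lem:euler}.
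\end{proof}

\begin{theorem}\label{thm:gauss-race}
If $2\le r\le q(k)$, the forecast of every Gaussian rule satisfies
\[
\gamma_W\{u_{(r)}\ge3/(4k)\}\ge c\,(1-\rho)^{(r-1)/2},
\]
where $c>0$ depends only on $k$.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $k$. Let $\mathcal B=\{u_{(r)}\ge3/(4k)\}$. Take independent standard Gaussian vectors $G_1,\dots,G_r$ in $W$. Independently, take $\xi_1,\dots,\xi_r$ uniform in the cube $[-\frac1{8k},\frac1{8k}]^k$. Define an equivariant map on $\Gamma^{*r}$ by
\[
\Phi(t_1g_1\oplus\dots\oplus t_rg_r)=u\Bigl(\sum_j\frac{t_j}{|t|}\,g_jG_j\Bigr)+\sum_jt_j\,g_j\xi_j .
\]
At the point supplied by Lemma~\ref{lem:top}, each of the $r$ tied coordinates satisfies $u_i\ge\max_lu_l-1/(4k)\ge3/(4k)$. So the argument of $u$ at that point lies in $\mathcal B$.

The data on the $q^r$ top simplices are identically distributed. Write $X(t)=\sum_jt_jG_j/|t|$. For $I\subseteq[k]$, let $\Pi_I$ be the orthogonal projection onto the space $H_I$ of vectors supported on $I$ with sum zero. By the union bound, there is a set $I$ of size $r$ for which the following event has probability at least $q^{-r}\binom kr^{-1}$:
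\begin{equation}\label{eq:event}
\text{for some }t,\qquad X(t)\in\mathcal B\quad\text{and}\quad\Pi_I\Bigl(u(X(t))+\sum_jt_j\xi_j\Bigr)=0 .
\end{equation}

We now bound this probability from above. Put $\zeta_j=\xi_j-\xi_1$ and
\[
\Psi(t)=\Pi_I\Bigl(u(X(t))+\sum_jt_j\zeta_j\Bigr).
\]
Then~\eqref{eq:event} says that $-\Pi_I\xi_1\in\Psi(\{t:X(t)\in\mathcal B\})$. The law of $(\xi_1,\zeta_2,\dots,\zeta_r)$ is at most a constant times a product of uniform laws on cubes. Under the product law, $\Pi_I\xi_1$ is independent of $\Psi$ and $X$, and it has a bounded density on $H_I$. Both $H_I$ and the simplex of parameters $t$ have dimension $r-1$. By the area formula, the probability of~\eqref{eq:event} is therefore at most
\begin{equation}\label{eq:area}
C\sup_\zeta\int\E\bigl[\mathbf 1_{\mathcal B}(X(t))\,\|D\Psi(t)\|^{r-1}\bigr]\,dt,
\end{equation}
where $\zeta$ ranges over a bounded set.

For fixed $t$, the vector $X(t)$ is standard Gaussian. The derivatives of $t/|t|$ are bounded and orthogonal to $t$. Hence each partial derivative of $X$ at $t$ is a bounded multiple of a standard Gaussian vector independent of $X(t)$. Given $X(t)$, its image under $Du(X(t))$ is a centered Gaussian vector. By Lemma~\ref{lem:trace}, the expected squared norm of this image is at most $Cb^2$. Thus~\eqref{eq:area} is at most $C(1+b)^{r-1}\gamma_W(\mathcal B)$. The theorem follows because $1+b\le2/\sqrt{1-\rho}$.
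\end{proof}

\subsection{Transfer to finite elections}

Choose an orthonormal basis $1,\chi_1,\dots,\chi_s$ of $L^2(\Omega)$, and put $\iota=(\chi_1,\dots,\chi_s):\Omega\to\R^s$. Every real function on $\Omega^n$ is uniquely of the form $Q(\iota(\omega_1),\dots,\iota(\omega_n))$, where $Q$ is affine in each of its $n$ vector arguments. Let $T_\eta Q$ be obtained by multiplying the degree $j$ part of $Q$ by $\eta^j$. If $G$ is standard Gaussian in $(\R^s)^n$, then $T_\eta Q(x)=\E\,Q(\eta x+\sqrt{1-\eta^2}\,G)$.

We use the following consequence of Theorems 3.20 and 4.8 of~\cite{MOO}.

\begin{theorem}[Mossel, O'Donnell and Oleszkiewicz]\label{thm:moo}
Fix $\Omega$ and $\rho,\eta\in(0,1)$. Let $\psi:\Omega^n\to[0,1]$ have polynomial $Q$ and influences at most $\tau$. As $\tau\to0$, the following quantities tend to zero, uniformly in $n$ and $\psi$:
\begin{enumerate}
\item[(i)] the L\'evy distance between the laws of $V_\rho\psi$ and $T_{\sqrt\rho}Q(G)$;
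\item[(ii)] $\E\bigl[\mathrm{dist}(T_\eta Q(G),[0,1])^2\bigr]$.
\end{enumerate}
\end{theorem}

We must check that neutrality survives this passage.

\begin{lemma}\label{lem:transfer}
Let $f^{(1)},f^{(2)},\dots$ be neutral rules on a fixed ballot space, with largest influence tending to zero. Suppose that the laws of $V_\rho f^{(j)}$ converge weakly to $\lambda$. For each $\rho'\in(\rho,1)$ there are Gaussian rules whose forecasts $u^{(j)}$ at time $\rho'$ have laws, under Gaussian measure, converging to $\lambda$.
\end{lemma}

\begin{proof}
The action on $\Omega$ preserves the measure. Hence $\iota(g\omega)=O_g\iota(\omega)$ for an orthogonal representation $g\mapsto O_g$ of $S_k$. Let it act diagonally on $W=(\R^s)^n$, where $n$ is the number of voters of $f^{(j)}$. Let $Q^{(j)}:W\to\R^k$ be the polynomial of $f^{(j)}$. By uniqueness, $Q^{(j)}$ is equivariant and its coordinates sum to $1$. Both properties pass to $T_\eta Q^{(j)}$.

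For fixed $v\in\R^k$, an affine rescaling of $\langle v,f^{(j)}\rangle$ takes values in $[0,1]$ and has influences tending to zero. By (i) and the Cram\'er--Wold theorem, the laws of $T_{\sqrt\rho}Q^{(j)}(G)$ converge to $\lambda$.

Put $\eta=\sqrt{\rho/\rho'}$, and let $h^{(j)}(x)$ be the point of $\Delta$ nearest to $T_\eta Q^{(j)}(x)$. This is a Gaussian rule. A vector $y$ with coordinate sum $1$ is within distance $2\sum_i(y_i)_-$ of $\Delta$. So (ii) gives $\|h^{(j)}-T_\eta Q^{(j)}\|_2\to0$. Forming the forecast at time $\rho'$ is a contraction on $L^2(\gamma_W)$, and it sends $T_\eta Q^{(j)}$ to $T_{\sqrt\rho}Q^{(j)}$. Hence $\|u^{(j)}-T_{\sqrt\rho}Q^{(j)}\|_2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
If the theorem fails, there is a sequence of neutral rules violating~\eqref{eq:heat} whose largest influences tend to zero. Since $\Delta$ is compact, we may assume that their forecasts converge in law to some $\lambda$.

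Fix $0<\delta'<\delta$ and $\rho'\in(\rho,1)$. Use Lemma~\ref{lem:transfer}, Theorem~\ref{thm:gauss-heat}, and the portmanteau theorem for an open and a closed ball. They give
\begin{align*}
\liminf_j\P\bigl[|V_\rho f^{(j)}-\cen|<\delta\bigr]
&\ge\lambda\{y:|y-\cen|\le\delta'\}\\
&\ge\limsup_j\P\bigl[|u^{(j)}(G)-\cen|\le\delta'\bigr]
\ge\Bigl(\frac{\delta'}{\delta'+L_{k,\rho'}}\Bigr)^d .
\end{align*}
Letting $\delta'\uparrow\delta$ and $\rho'\downarrow\rho$ yields a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:race}(a)]
Argue in the same way with the closed set $\{y_{(r)}\ge3/(4k)\}$ and the open set $\{y_{(r)}>1/(2k)\}$ that contains it. This proves the lower bound with half the constant of Theorem~\ref{thm:gauss-race}. The bound for plurality is checked in Appendix~\ref{app:plur}.
\end{proof}

\section{Beyond prime powers: a counterexample}\label{sec:counter}

We now prove Theorem~\ref{thm:race}(b). The rule uses the tallies of several districts to draw up a shortlist of at most $r-1$ candidates. The weights on the shortlist vary continuously outside a set of codimension $r$. One further district then chooses from the shortlist.

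Let $K\subset\Delta$ be the complex of probability vectors with at most $r-1$ nonzero coordinates. Let $E_m$ be the $m$-skeleton of $S_k^{*(m+2)}$. It consists of the sums $t_1g_1\oplus\dots\oplus t_{m+2}g_{m+2}$ in which some $t_j$ vanishes. The next lemma is an instance of \"Ozaydin's argument~\cite{Ozaydin}.

\begin{lemma}\label{lem:ozaydin}
If $q(k)<r\le k$, there is a continuous $S_k$-equivariant map $E_{r-1}\to K$.
\end{lemma}

\begin{proof}
Here $k$ is not a prime power, so $q(k)\ge3$ and $r\ge4$. The complex $K$ is the $(r-2)$-skeleton of a simplex. It is therefore $(r-3)$-connected, and in particular simply connected. The action on $E_{r-1}$ is free. By equivariant obstruction theory~\cite[II.3]{tomDieck}, a map exists if and only if the primary obstruction
\[
o\in H^{r-1}_{S_k}\bigl(E_{r-1};\pi_{r-2}(K)\bigr)
\]
vanishes.

Let $p$ be any prime and $P$ a Sylow $p$-subgroup of $S_k$. The sizes of the orbits of $P$ on $[k]$ are powers of $p$ with sum $k$. The smallest of them divides $k$, so it is at most $q(k)\le r-1$. The uniform vector on a smallest orbit is thus a point of $K$ fixed by $P$. The constant map to this point is $P$-equivariant, so $o$ restricts to zero on $P$. Applying the transfer gives $[S_k:P]\,o=0$. These indices have greatest common divisor $1$ as $p$ varies, and hence $o=0$.
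\end{proof}

Theorem~\ref{thm:race}(b) follows from this lemma and the case $m=r-1$ of the next proposition.

\begin{proposition}\label{prop:construct}
Suppose there is a continuous equivariant map $\Psi:E_m\to K$. Then there is a sequence of deterministic neutral rules $f_n$ on the ballot space $[k]$, with largest influence tending to zero, such that
\[
\limsup_n\,\Race_{r,\rho}(f_n)\le C(1-\rho)^{(m+1)/2}
\]
for all $0<\rho<1$, where $C$ does not depend on $\rho$.
\end{proposition}

\begin{proof}
We may replace $\Psi$ by a simplicial approximation on an iterated barycentric subdivision of $E_m$. The approximation can be taken equivariant: the action is free, so it suffices to choose it at one vertex of each orbit. Thus we may assume that $\Psi$ is Lipschitz.

\smallskip\noindent\emph{The shortlist.}
Let $x=(x_1,\dots,x_{m+3})\in H^{m+3}$. For $j\le m+2$, let $g_j\in S_k$ list the coordinates of $x_j$ in decreasing order, and let $a_j$ be the smallest gap between two of these coordinates. Put
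\[
w_j=a_j-\min_{l\le m+2}a_l,\qquad w=\sum_{j\le m+2}w_j,\qquad
F(x)=w\,\Psi\Bigl(\bigoplus_{j\le m+2}\frac{w_j}w\,g_j\Bigr),
\]
with $F(x)=0$ if $w=0$. Some $w_j$ always vanishes, so the argument of $\Psi$ lies in $E_m$. If $g_j$ is ambiguous then $a_j=w_j=0$, so $F$ is well defined.

The map $F$ is equivariant. It is Lipschitz on each of the finitely many closed convex cones obtained by fixing all the $g_j$, and hence it is Lipschitz everywhere. Its coordinates are nonnegative and sum to $w$, and at most $r-1$ of them are nonzero.

The set $\{w=0\}$ is Lebesgue null. Outside it, the sets $\{F_i=\theta w\}$ are disjoint for different $\theta$. So we can fix $\theta\in(0,1/k)$ for which they are null for every $i$. Call candidate $i$ \emph{eligible} at $x$ if $F_i(x)\ge\theta w$. Some candidate is always eligible.

\smallskip\noindent\emph{The rule.}
Divide the voters into $m+3$ districts of $n$ voters each. Let $X_j\in H$ be $\sqrt{k/n}$ times the sum of $e_\omega-\cen$ over the ballots $\omega$ of district $j$. The rule $f_n$ elects, among the candidates eligible at $X=(X_1,\dots,X_{m+3})$, the one with the most votes in the last district. If there is a tie for this position, it falls back on the choice of the first voter. This rule is deterministic and neutral.

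The vector $X$ converges in law to a standard Gaussian. Outside a fixed closed null set, the winner is a locally constant function of $X$ and the fallback is not used. Changing one ballot moves $X$ by $O(n^{-1/2})$. It follows that the largest influence and the probability of the fallback both tend to zero.

\smallskip\noindent\emph{The estimate.}
We may assume $\rho\ge1/2$. Write $X=X'+X''$, where $X'$ comes from the counted ballots and $X''$ from the others. With probability tending to $1$, the counted data satisfy two conditions:
\begin{itemize}
\item the conditional expectation of $|X''|^2$ is at most $2k(m+3)(1-\rho)$;
\item the conditional probability of the fallback is at most $1/(4k)$.
\end{itemize}
Assume both, and let $i$ be in the race. By Markov's inequality, some completion of the count has $|X''|\le C\sqrt{1-\rho}$ and elects $i$ without the fallback. In that completion $i$ is eligible.

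If $r$ candidates are in the race, one of them has $F_i(X')=0$. For the completion just described,
\[
\theta\,w(X)\le F_i(X)\le C\sqrt{1-\rho}.
\]
Since $w$ is Lipschitz, $w(X')\le C\sqrt{1-\rho}$ with a larger $C$. So the $m+2$ gaps $a_j(X')$ are all within $C\sqrt{1-\rho}$ of one another.

This is a closed condition on $X'$, which converges in law to $\sqrt\rho$ times a standard Gaussian. In the limit the gaps are independent, with densities bounded uniformly for $\rho\ge1/2$. The condition therefore has limiting probability $O((1-\rho)^{(m+1)/2})$.
\end{proof}

\begin{remark}
For most $k$, dead heats can be made far rarer still. Suppose that $k$ is neither a prime power nor twice one. Avvakumov and Kudrya~\cite{AKud} proved that every compact Hausdorff space with a free $S_k$-action then has an equivariant map to $\R^k$ that misses the diagonal. Subtracting the smallest coordinate and normalizing gives a map $E_m\to K$, with $r=k$, for every $m$. By Proposition~\ref{prop:construct}, for each $m$ there are neutral rules with vanishing influences under which all $k$ candidates stay in the race with limiting probability $O((1-\rho)^{(m+1)/2})$.
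\end{remark}

\begin{thebibliography}{99}

\bibitem{Almgren} F.~Almgren. \emph{The Theory of Varifolds}. Mimeographed notes, Princeton, 1965.

\bibitem{AKar} S.~Avvakumov and R.~Karasev. Envy-free division using mapping degree. \emph{Mathematika} 67, 2021.

\bibitem{AKud} S.~Avvakumov and S.~Kudrya. Vanishing of all equivariant obstructions and the mapping degree. \emph{Discrete Comput. Geom.} 66, 2021.

\bibitem{BZ} P.~Blagojevi\'c and G.~Ziegler. Convex equipartitions via equivariant obstruction theory. \emph{Israel J. Math.} 200, 2014.

\bibitem{Bobkov} S.~Bobkov. An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. \emph{Ann. Probab.} 25, 1997.

\bibitem{tomDieck} T.~tom Dieck. \emph{Transformation Groups}. De Gruyter, 1987.

\bibitem{Federer} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{Fleming} W.~Fleming. Flat chains over a finite coefficient group. \emph{Trans. Amer. Math. Soc.} 121, 1966.

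\bibitem{Gromov} M.~Gromov. Isoperimetry of waists and concentration of maps. \emph{Geom. Funct. Anal.} 13, 2003.

\bibitem{Guth} L.~Guth. The waist inequality in Gromov's work. In \emph{The Abel Prize 2008--2012}. Springer, 2014.

\bibitem{Heilman} S.~Heilman. Sharp hardness for MAX-3-CUT and Quantum MAX-CUT. arXiv:2608.00333, 2026.

\bibitem{IM} M.~Isaksson and E.~Mossel. Maximally stable Gaussian partitions with discrete applications. \emph{Israel J. Math.} 189, 2012.

\bibitem{KV} R.~Karasev and A.~Volovikov. Waist of the sphere for maps to manifolds. \emph{Topology Appl.} 160, 2013.

\bibitem{KKMO} S.~Khot, G.~Kindler, E.~Mossel and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.} 37, 2007.

\bibitem{KKO} G.~Kindler, N.~Kirshner and R.~O'Donnell. Gaussian noise sensitivity and Fourier tails. \emph{Israel J. Math.} 225, 2018.

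\bibitem{Lu} Z.~Lu. Symmetry breaking and phase transitions in Gaussian noise stability. arXiv:2612.31389, 2026.

\bibitem{MN} E.~Milman and J.~Neeman. The Gaussian double-bubble and multi-bubble conjectures. \emph{Ann. of Math.} 195, 2022.

\bibitem{MOO} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 2010. Theorem numbers refer to the arXiv version of 2005.

\bibitem{Ozaydin} M.~\"Ozaydin. Equivariant maps for the symmetric group. Preprint, University of Wisconsin--Madison, 1987.

\bibitem{Palais} R.~Palais. The principle of symmetric criticality. \emph{Comm. Math. Phys.} 69, 1979.

\bibitem{Simon} L.~Simon. \emph{Lectures on Geometric Measure Theory}. Australian National University, 1983.

\bibitem{Volovikov} A.~Volovikov. On a topological generalization of the Tverberg theorem. \emph{Math. Notes} 59, 1996.

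\bibitem{Xia} L.~Xia. How likely are large elections tied? In \emph{Proc. ACM Conference on Economics and Computation}, 2021.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:density}}\label{app:density}

Let $\theta$ be the geodesic distance from the given point. For a plane $P$, let $\alpha\in[0,1]$ be the squared length of the projection of $\nabla\theta$ onto $P$. For any function $\psi$,
\[
\dive_P\bigl(\psi(\theta)\nabla\theta\bigr)=\alpha\,\psi'(\theta)+(m-\alpha)\,\psi(\theta)\cot\theta .
\]
Take
\[
\psi(\theta)=\sin^{1-m}\theta\int_\theta^\pi\sin^{m-1}t\,dt .
\]
The resulting field is smooth except at $\theta=0$. Since $\psi'=-1-(m-1)\psi\cot\theta$, its divergence is $-\alpha+(1-\alpha)\,m\psi\cot\theta$.

We claim that $m\psi\cot\theta\ge-1$. This is clear for $\theta\le\pi/2$. For $\theta>\pi/2$ it follows from
\[
m|\cos\theta|\int_\theta^\pi\sin^{m-1}t\,dt\le m\int_\theta^\pi\sin^{m-1}t\,|\cos t|\,dt=\sin^m\theta .
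\]
So the divergence is at least $-1$.

For $r<\pi/2$, replace $\psi(\theta)$ on $B_r$ by $\psi(r)\sin\theta/\sin r$. There the divergence becomes $m\psi(r)\cos\theta/\sin r$, which is at least $m\psi(r)\cot r$. The new field is Lipschitz, and it is smooth off $\partial B_r$. If $\|\vf\|(\partial B_r)=0$, stationarity applies to it by smoothing and dominated convergence. We obtain
\[
m\,\psi(r)\cot r\;\|\vf\|(B_r)\le A .
\]
Finally, $\int_0^\pi\sin^{m-1}t\,dt=|S^m|/(m\omega_m)$. Hence $m\psi(r)\cot r\sim|S^m|/(\omega_mr^m)$ as $r\to0$. \qed

\section{Forecasts under plurality}\label{app:plur}

Let $G$ and $G'$ be independent standard Gaussian vectors in $H$. The normalized tallies of the counted and uncounted ballots converge in law to $\sqrt\rho\,G$ and $\sqrt{1-\rho}\,G'$. Convergence in the central limit theorem is uniform over convex sets. Hence $V_\rho\Plur_n$ converges in law to $\pi(bG)$, where
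\[
\pi_i(x)=\P[\,i\text{ is the largest coordinate of }x+G'\,].
\]
On $H$, the map $\pi-\cen$ is the gradient of the smooth convex function $x\mapsto\E\max_i(x_i+G_i')$.

\begin{proof}[Proof of Proposition~\ref{prop:plur}]
By symmetry, $\pi(0)=\cen$ and $D\pi(0)$ is a multiple of the identity on $H$. Its trace is $\E\max_iG'_i=\mu_k$, by the formula in the proof of Lemma~\ref{lem:trace}. So
\[
\pi(x)-\cen=\frac{\mu_k}d\,x+O(|x|^2).
\]
By convexity, $\langle\pi(x)-\cen,x/|x|\rangle$ increases along rays. It follows that for small $\delta$, the open and closed sublevel sets of $|\pi-\cen|$ at level $\delta$ lie between centered balls of radii $(1\pm O(\delta))\,\delta d/\mu_k$. The parameter $b$ is bounded below in terms of $\rho_0$. So the probability that $bG$ lies in either ball is
\[
(1+O(\delta))\,\frac{\omega_d}{(2\pi)^{d/2}}\Bigl(\frac{\delta d}{b\mu_k}\Bigr)^d=(1+O(\delta))\Bigl(\frac\delta{L_{k,\rho}}\Bigr)^d .
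\]
The proposition follows because $L_{k,\rho}$ is also bounded below.
\end{proof}

It remains to check the bound for plurality in Theorem~\ref{thm:race}(a). If $\pi_i(x)\ge1/(2k)$, then $x_i\ge\max_lx_l-C$ for a constant $C$ depending on $k$. So in the limit, $r$ candidates can be in the race only if some $r$ coordinates of $G$ lie in an interval of length $C/b$. This has probability $O(b^{-(r-1)})$, which is $O((1-\rho)^{(r-1)/2})$ for $\rho\ge1/2$. For smaller $\rho$ the bound holds after enlarging the constant.

\end{document}
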